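\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\DTM}{\mathsf{DTM}_{\mathsf{gm}}}
\newcommand{\DAM}{\mathsf{DAM}_{\mathsf{gm}}}
\newcommand{\DATM}{\mathsf{DATM}_{\mathsf{gm}}}
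\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Kos}{\mathrm{Kos}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ret}{Re}

\title[Tate and Artin--Tate spectra via cohomological dimension]{The Spectra of Tate and Artin--Tate Motives via Cohomological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Schemeil and Sparks describing the Balmer spectra of geometric Tate and Artin--Tate motives with $\F_p$-coefficients, for every base field in which $p$ is invertible. Each motive is defined over a finitely generated field. Over such a field, motivic cohomology modulo the Bott element and the symbol $\{-1\}$ vanishes in large weights. The tensor-nilpotence statements behind the two computations therefore hold for degree reasons.
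\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
When can one motive be built from another by cones, summands and tensor products? The answer is encoded in the Balmer spectrum \cite{Bal05}. This space is unknown for Voevodsky's category of geometric motives, but it has been found for several subcategories. Peter \cite{Pet13} treated rational Artin--Tate motives under vanishing hypotheses. With finite coefficients, Gallauer \cite{Gal19} treated Tate motives over algebraically closed fields. Balmer and Gallauer then handled Artin--Tate motives over real closed fields \cite{BG22} and Artin motives over all fields \cite{BG25}. Recently Schemeil and Sparks \cite{SS26} settled the Tate and Artin--Tate cases with $\F_p$-coefficients in general. We reprove both of their computations by a more direct method.

Throughout, $k$ is a field and $p\neq\operatorname{char}(k)$ is a prime.

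\subsection{Tate motives}
Let $R=\HM^{*,*}(k;\F_p)$ be the bigraded motivic cohomology ring of $k$. The first result is \cite[Theorem A]{SS26}.

\begin{theoremA}
The bigraded comparison map is a homeomorphism
\[\varrho^h\colon\Spc(\DTM(k;\F_p))\xrightarrow{\ \sim\ }\Spec^h(R).\]
\end{theoremA}

The points of the target are easy to list (Lemma~\ref{lem:primes}). They are the ideal $\n$ spanned by the classes of positive weight, the ideal $\m$ spanned by those of positive cohomological degree and, if $p=2$, two primes $\p_\alpha\subset\p_\alpha+(\tau)$ for each ordering $\alpha\in\Sper(k)$. As in \cite{SS26}, we write
\[\cP_\et,\qquad\cP^\alpha,\qquad\cP^\alpha_\et\]
for the tt-primes lying over $\m$, $\p_\alpha+(\tau)$ and $\p_\alpha$, respectively.

Here is the idea of the proof. Let $\beta$ be the Bott element, let $\rho=\{-1\}$, and put
\[\Kos\coloneqq\cone(\beta)\otimes\cone(\rho).\]
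To decide whether a given motive lies in a given prime, we may assume that $k$ is finitely generated. Then $k(\sqrt{-1})$ has finite $p$-cohomological dimension, and so the cohomology of $\Kos$ vanishes in large weights. A morphism that raises weights is thus $\otimes$-nilpotent on $\Kos$, because its high powers lie in zero groups. This determines the fibre of $\varrho^h$ over $\n$. The same argument, with cohomological degree in place of weight, determines the fibre over $\m$. At the remaining points the local ring of $R$ is a graded principal ideal domain, and we apply the structure theorem for its modules.

\subsection{Artin--Tate motives}
These three arguments apply equally to Artin--Tate motives, and lead to \cite[Theorem D]{SS26}. To state it, let $k_\alpha$ be the real closure of $k$ at $\alpha$, and let $b_\alpha\in\Spc(\DAM(k;\F_2))$ be the point induced by the generic point of $\Spc(\DAM(k_\alpha;\F_2))$. For an extension $F/k$, let $a_F$ be Vishik's isotropic point, restricted to Artin--Tate motives (see \S\ref{ss:special}).

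\begin{theoremB}
The space $\Spc(\DATM(k;\F_p))$ is the union of the closed subset $V=\supp(\Kos)$ and its open complement $U$, and restriction of primes gives homeomorphisms
\[V\cong\Spc(\DAM(k;\F_p)),\qquad U\cong\Spc(\DTM(k;\F_p))\setminus\{\langle0\rangle\}.\]
With these identifications,
\[\overline{\{\cP_\et\}}\cap V=\{a_{\overline k}\},\]
and, if $p=2$ and $\alpha\in\Sper(k)$,
\[\overline{\{\cP^\alpha\}}\cap V=\{a_{k_\alpha}\},\qquad\overline{\{\cP^\alpha_\et\}}\cap V=\overline{\{b_\alpha\}}.\]
The closed subsets are exactly the specialisation closed subsets $Z$ for which $Z\cap U$ is closed in $U$ and $Z\cap V$ is closed in $V$.
\end{theoremB}

\subsection{Some remarks about earlier work}
The proof in \cite{SS26} uses weight structures and their monoidal weight complex functors, the spectrum of perfect complexes over a graded ring \cite{DSte14}, and the spectrum of \'etale motives \cite{Gal21}. For Theorem B it also uses Bachmann's real \'etale comparison theorem \cite{Bac18} and the theory of periods \cite{Gal25}. We need none of these, and we make no case distinction on roots of unity. Like \cite{SS26}, we rely on the norm residue theorem. Our additional inputs are the continuity of motives in the base field and the classical bound on the cohomological dimension of finitely generated fields. Results of Vishik and of Balmer--Gallauer enter only in \S\ref{ss:special}, to locate the points $a_F$ and $b_\alpha$ named in Theorem B. We do not revisit the applications in \cite{SS26} to integral coefficients or to all geometric motives.

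Several of the ideas have earlier sources. Cutting the spectrum along $\supp(\Kos)$, and describing that support by an associated graded, goes back to \cite{BG22} and is also the plan of \cite{SS26}. We follow \cite{SS26} in reading off specialisations by restriction to Artin motives and base change. The filtration by Tate twists is Levine's \cite{Lev93}; see \cite{Wil08} for Artin--Tate motives. Working modulo $\rho$ to exploit finite virtual cohomological dimension is the method used by Bachmann, Elmanto and \O stv\ae r \cite{BEO20} for slice convergence, extending \cite{Lev13}. Testing an ideal by nilpotence of the cofibre of an evaluation map is standard \cite{Bal18}. Finite cohomological dimension plays a similar role in \cite[\S2]{Gal21}, and nilpotence through the vanishing of whole morphism groups appears in \cite{Spa26}. Our treatment of the real points adapts the one-dimensional case of an argument of Dell'Ambrogio and Stanley \cite{DSta16}.

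\section{Preliminaries}
\subsection{The spectrum of a tt-category}
We use the basic theory of \cite{Bal05}. The spectrum is a spectral space. The sets $\supp(X)=\{\cP\mid X\notin\cP\}$ form a basis of closed subsets, and their complements are quasi-compact. A prime $\cQ$ lies in the closure of $\cP$ if and only if $\cQ\subseteq\cP$. In a rigid tt-category, every tt-ideal is the intersection of the primes containing it. We abbreviate $f\otimes\mathrm{id}_W$ to $f\otimes W$.

\begin{lemma}\label{lem:nil}
Let $\cP$ be a prime of a tt-category $\cK$, and let $f\colon A\to B$ have its cone in $\cP$. If $f^{\otimes m}\otimes W$ vanishes in $\cK/\cP$ for some $m\geq1$ and some $W\notin\cP$, then $A,B\in\cP$.
\end{lemma}
\begin{proof}
In $\cK/\cP$ the morphism $f^{\otimes m}\otimes W$ is both zero and invertible. Hence $A^{\otimes m}\otimes W$ and $B^{\otimes m}\otimes W$ lie in the prime $\cP$.
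\end{proof}

\subsection{Motivic preliminaries}
Until the end of Section~\ref{s:tate} we treat two cases together:
\begin{itemize}
\item $\cK=\DTM(k;\F_p)$, and $\cA$ is the thick subcategory generated by $\unit=M(k)$;
\item $\cK=\DATM(k;\F_p)$, and $\cA=\DAM(k;\F_p)$ is the thick subcategory generated by the $M(E)$ with $E/k$ finite separable.
\end{itemize}
In both cases the twists $\cA(n)$ generate $\cK$ as a thick subcategory. We write $\cK(k)$ and $\cA(k)$ when the field varies, and $X\mapsto X_F$ for base change to $F$. Put
\[\HH^{i,n}(X)\coloneqq\Hom(\unit,X(n)[i]),\]
so that $\HH^{*,*}$ is a homological functor to bigraded $R$-modules. We use the following standard facts.

\begin{enumerate}
\item[(M1)] \emph{Duality} \cite{Voe00,CD15}. The tt-category $\cK$ is rigid and idempotent complete. Each $M(E)$ is self-dual, so $\HH^{*,*}(M(E))=\HM^{*,*}(E;\F_p)$. We have $M(E)\otimes M(E')=M(E\otimes_kE')$ and $M(E)_F=M(E\otimes_kF)$. By the projection formula, $X_E=0$ implies $X\otimes M(E)=0$.

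\item[(M2)] \emph{Continuity} \cite[\S4.3, \S11.1]{CD19}. If $F$ is a filtered union of subfields $F_j$, then $\cK(F)$ is the $2$-colimit of the $\cK(F_j)$. In particular, every object or morphism of $\cK(k)$ is defined over a finitely generated subfield.

\item[(M3)] \emph{\'Etale realisation} \cite{CD16} \emph{and the norm residue theorem} \cite{Voe11}. There is a tt-functor $\Ret$ from $\cK$ to the bounded derived category of discrete $\F_p[\Gamma_k]$-modules, where $\Gamma_k$ is the absolute Galois group, with $\Ret(\unit(1))=\mu_p$. It induces isomorphisms
\[\HM^{i,n}(E;\F_p)\xrightarrow{\ \sim\ }H^i(E,\mu_p^{\otimes n})\quad\text{for }i\leq n,\]
while $\HM^{i,n}(E;\F_p)=0$ for $i>n$. For $p=2$ one has $\HM^{*,*}(E;\F_2)=(K^M_*(E)/2)[\tau]$, with $\tau$ in bidegree $(0,1)$.
\end{enumerate}

By (M3), the motivic cohomology of a field is zero in negative weights and is $\F_p$ in weight zero. So in the Tate case $\cA\simeq\D^b(\F_p)$, whose only prime is $\langle0\rangle$.

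The Galois module $\mu_p^{\otimes(p-1)}$ is trivial. We may therefore fix over the prime field a morphism
\[\beta\colon\unit\longrightarrow\unit(p-1)\]
whose realisation is invertible. For $p=2$ it is $\tau$. We also have the symbol $\rho=\{-1\}\colon\unit\to\unit(1)[1]$, which is zero for odd $p$.

\begin{lemma}\label{lem:bott}
If $g\colon X\to Y$ satisfies $\Ret(g)=0$, then $\beta^r\otimes g=0$ for some $r$.
\end{lemma}
\begin{proof}
Consider the map
\[\varinjlim_r\Hom\bigl(X,Y(r(p-1))\bigr)\longrightarrow\Hom(\Ret X,\Ret Y),\]
where the colimit is taken along $\beta$. It is bijective for $X=\unit$ and $Y=M(E)(n)[i]$ by (M3). By the five lemma and rigidity it is always bijective.
\end{proof}

\subsection{Cohomological dimension}
Suppose that $k$ is finitely generated, of transcendence degree $d$ over its prime field, and put $c\coloneqq d+2$. By \cite[II.3.3, II.4.2, II.4.4]{Ser97}, a finite extension $E/k$ has $\operatorname{cd}_p(E)\leq c$ provided that $p$ is odd or $\sqrt{-1}\in E$. The following consequence is classical; compare \cite[\S2.3]{BEO20}.

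\begin{lemma}\label{lem:rho}
Let $k$ be finitely generated, $E/k$ finite separable, and $W$ a discrete $\F_p[\Gamma_E]$-module. Then $\rho\colon H^i(E,W)\to H^{i+1}(E,W\otimes\mu_p)$ is bijective for $i>c$.
\end{lemma}
\begin{proof}
If $p$ is odd or $\sqrt{-1}\in E$, both groups vanish. Otherwise $p=2$ and, with $E'=E(\sqrt{-1})$, the class $\rho$ is that of the extension $0\to\F_2\to\F_2[\Gamma_E/\Gamma_{E'}]\to\F_2\to0$. Tensoring with $W$ and using Shapiro's lemma gives an exact sequence
\[H^i(E',W)\longrightarrow H^i(E,W)\xrightarrow{\ \rho\ }H^{i+1}(E,W)\longrightarrow H^{i+1}(E',W),\]
whose outer terms vanish.
\end{proof}

\begin{cor}\label{cor:vanishing}
Let $k$ be finitely generated.
\begin{enumerate}
\item $\HH^{i,n}(M(E)\otimes\Kos)=0$ for all finite separable $E/k$, all $i$, and all $n\geq c$.
\item $\Hom(\F_p,W\otimes\Ret\cone(\rho))=0$ for every bounded complex $W$ of discrete $\F_p[\Gamma_k]$-modules with cohomology in degrees $<-c$.
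\end{enumerate}
\end{cor}
\begin{proof}
(1) By (M3), $\beta$ acts injectively on $\HM^{*,*}(E;\F_p)$, and taking the cokernel gives
\[\HH^{i,n}(M(E)\otimes\cone(\beta))=
\begin{cases}H^i(E,\mu_p^{\otimes(n+p-1)})&\text{if }n<i\leq n+p-1,\\0&\text{otherwise.}\end{cases}\]
For $n\geq c$, Lemma~\ref{lem:rho} shows that $\rho$ maps this group bijectively to the one in bidegree $(i+1,n+1)$. The long exact sequence of $\cone(\rho)$ gives the claim.

(2) If $N$ is a module, Lemma~\ref{lem:rho} and the long exact sequence of $\cone(\rho)$ give $\Hom(\F_p,N[i]\otimes\Ret\cone(\rho))=0$ for $i>c$. The complex $W$ is an iterated extension of such $N[i]$.
\end{proof}

\subsection{The comparison map}
The map $\varrho^h\colon\Spc(\cK)\to\Spec^h(R)$ is continuous and natural in $\cK$ \cite{Bal10,DSte14}. It is defined by the rule
\[s\in\varrho^h(\cP)\iff\cone(s)\notin\cP\qquad(s\in R\text{ homogeneous}).\]
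Our candidate for an inverse is
\[\cI(\p)\coloneqq\{X\in\cK\mid s\otimes X=0\text{ for some homogeneous }s\notin\p\}.\]
The homogeneous elements outside $\varrho^h(\cP)$ become invertible in $\cK/\cP$, so
\begin{equation}\label{eq:easy}
\cI(\varrho^h(\cP))\subseteq\cP\qquad\text{for every prime }\cP.
\end{equation}

The following description of the target is essentially due to Thornton \cite{Tho16}. For $p=2$ and $\alpha\in\Sper(k)$, let $\p_\alpha\subset R$ be generated by the symbols $\{a\}$ with $a>_\alpha0$. We write $R_\p$ for the localisation of $R$ at the homogeneous elements outside $\p$, and $C(-,\F_2)$ for continuous functions.

\begin{lemma}\label{lem:primes}
\leavevmode
\begin{enumerate}
\item The homogeneous primes of $R$ containing $\rho$ are $\m$ and $\n$, and $\beta\in\n\setminus\m$.
\item Let $p=2$. Naturally in the field $E$,
\[\HM^{*,*}(E;\F_2)[\rho^{-1}]=C(\Sper(E),\F_2)[\rho^{\pm1},\tau].\]
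Hence the homogeneous primes of $R$ not containing $\rho$ are the $\p_\alpha$ and the $\p_\alpha+(\tau)$. Their local rings are $\F_2[\rho^{\pm1},\tau^{\pm1}]$ and $\F_2[\rho^{\pm1},\tau]$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A homogeneous $x\in\m$ is defined over a finitely generated subfield. By (M3) and Lemma~\ref{lem:rho}, a large power of $x$ is divisible by $\rho$. So a homogeneous prime contains $\rho$ if and only if it contains $\m$. The quotient $R/\m=\bigoplus_{n\geq0}H^0(k,\mu_p^{\otimes n})$ is a polynomial ring over $\F_p$ on one generator of positive weight, and $\beta$ is a non-zero element of positive weight in it.

(2) The degree zero part $B$ of $(K^M_*(E)/2)[\rho^{-1}]$ is the commutative $\F_2$-algebra with generators $e_a=\{a\}/\rho$ for $a\in E^\times$ and relations
\[e_{ab}=e_a+e_b,\qquad e_ae_{1-a}=0,\qquad e_{-1}=1.\]
Since $\{a,a\}=\{a,-1\}$, the ring $B$ is Boolean. By Stone duality, $B=C(\Hom(B,\F_2),\F_2)$. A homomorphism $B\to\F_2$ amounts to a subgroup $P\subset E^\times$ of index two which omits $-1$ and contains $a$ or $1-a$ for each $a\neq0,1$. Taking $a=x/(x+y)$ for $x,y\in P$ shows that such a $P$ is closed under addition. These subgroups are therefore exactly the positive cones of orderings, which proves the formula. The last assertions follow because every homogeneous element of $B[\rho^{\pm1},\tau]$ has the form $e\rho^i\tau^j$ with $e\in B$.
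\end{proof}

\section{The spectrum of Tate motives}\label{s:tate}
In this section we prove Theorem A, by way of a statement valid for both choices of $\cK$. Put
\[V\coloneqq\supp(\Kos),\qquad U\coloneqq\Spc(\cK)\setminus V.\]
By Lemma~\ref{lem:primes}(1), $V$ is the fibre of $\varrho^h$ over $\n$. Let $\pi\colon\Spc(\cK)\to\Spc(\cA)$ be the continuous map $\cP\mapsto\cP\cap\cA$.

\begin{theorem}\label{thm:pieces}
Let $\cK$ be $\DTM(k;\F_p)$ or $\DATM(k;\F_p)$.
\begin{enumerate}
\item The map $\pi\colon V\to\Spc(\cA)$ is a homeomorphism. Its inverse sends $\cQ$ to the tt-ideal $\langle\cQ\rangle$ that $\cQ$ generates in $\cK$.
\item The map $\varrho^h\colon U\to\Spec^h(R)\setminus\{\n\}$ is a homeomorphism, with inverse $\p\mapsto\cI(\p)$.
\end{enumerate}
\end{theorem}

We examine in turn the fibre over $\n$, the fibre over $\m$, and the fibres over the primes not containing $\rho$.

\subsection{The closed piece}
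Let $\cK_{\geq n}$ and $\cK_{\leq n}$ be the thick subcategories generated by the $\cA(m)$ with $m\geq n$ and $m\leq n$, respectively. Since motivic cohomology vanishes in negative weights, $\Hom(\cK_{\geq n+1},\cK_{\leq n})=0$. Consider distinguished triangles
\begin{equation}\label{eq:trunc}
X_{>n}\longrightarrow X\longrightarrow X_{\leq n}\xrightarrow{\ \delta\ }X_{>n}[1],\qquad X_{>n}\in\cK_{\geq n+1},\quad X_{\leq n}\in\cK_{\leq n}.
\end{equation}
By orthogonality, such a triangle is unique and functorial in $X$, and the objects admitting one form a thick subcategory. It contains the generators, so it is all of $\cK$. We obtain exact functors
\[\gr_n\colon\cK\to\cA,\qquad\gr_n(X)\coloneqq(X_{\leq n})_{>n-1}(-n).\]
For $A\in\cA$, the object $\gr_n(A(m))$ is $A$ if $m=n$ and zero otherwise. Every $X$ is a finite iterated extension of the objects $\gr_n(X)(n)$.

\begin{prop}\label{prop:closed}
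Let $\cP\in V$. Then $X\in\cP$ if and only if $\gr_n(X)\in\cP$ for all $n$.
\end{prop}
\begin{proof}
The `if' direction is clear. For the converse, it suffices to show that $X\in\cP$ implies $X_{\leq n},X_{>n}\in\cP$ for every $n$. The object $X$ is defined over a finitely generated subfield, and base change preserves \eqref{eq:trunc} and $\Kos$. Replacing $\cP$ by its preimage, we may assume that $k$ is finitely generated.

Put $Y=(X_{\leq n})^\vee\otimes X_{>n}[1]$. By rigidity, $\delta^{\otimes m}\otimes\Kos$ corresponds to an element of
\[\Hom\bigl(\unit,(Y^{\otimes m}\otimes\Kos^\vee)\otimes\Kos\bigr).\]
We have $Y\in\cK_{\geq1}$ and $\Kos^\vee\in\cK_{\geq-p}$. For $m=c+p$ the object $Y^{\otimes m}\otimes\Kos^\vee$ thus lies in $\cK_{\geq c}$, and the group is zero by Corollary~\ref{cor:vanishing}(1). Since $\cone(\delta)=X[1]\in\cP$ and $\Kos\notin\cP$, Lemma~\ref{lem:nil} applies.
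\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}(1)]
For $\cQ\in\Spc(\cA)$, consider the thick subcategory
\[\sigma(\cQ)\coloneqq\{X\in\cK\mid\gr_n(X)\in\cQ\text{ for all }n\}.\]
It satisfies $\sigma(\cQ)\cap\cA=\cQ$ and $\sigma(\cQ)\subseteq\langle\cQ\rangle$. Since $\gr_n$ is exact, $\gr_n(X\otimes Y)$ is an iterated extension of the objects $\gr_i(X)\otimes\gr_j(Y)$ with $i+j=n$, each occurring once. So $\sigma(\cQ)$ is a tt-ideal, and it equals $\langle\cQ\rangle$.

Given $X,Y\notin\sigma(\cQ)$, choose $i$ and $j$ minimal with $\gr_i(X)\notin\cQ$ and $\gr_j(Y)\notin\cQ$. Exactly one of the pieces of $\gr_{i+j}(X\otimes Y)$ lies outside $\cQ$, so $X\otimes Y\notin\sigma(\cQ)$. Thus $\sigma(\cQ)$ is prime. It lies in $V$ because $\gr_0(\Kos)=\unit[2]$.

By Proposition~\ref{prop:closed}, $\sigma(\pi(\cP))=\cP$ for $\cP\in V$, so $\sigma$ is inverse to $\pi|_V$. It is continuous because $\sigma^{-1}(\supp(X))=\supp(\bigoplus_n\gr_n(X))$.
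\end{proof}

\subsection{The \'etale point}
\begin{prop}\label{prop:etale}
The fibre of $\varrho^h$ over $\m$ is the single point $\cI(\m)=\ker(\Ret)$.
\end{prop}
\begin{proof}
By the K\"unneth formula over $\F_p$, $\ker(\Ret)$ is prime. It contains $\cone(\beta)$. It does not contain $\cone(\rho)$, whose realisation is a two-dimensional module in degree $-1$. So it lies over $\m$. By \eqref{eq:easy}, it remains to show that $\cP\subseteq\cI(\m)$ for every prime $\cP$ over $\m$.

Let $X\in\cP$. We claim that $\beta^r\otimes X=0$ for some $r$. As before, we may assume that $k$ is finitely generated. By Lemma~\ref{lem:bott} it suffices to prove that $\Ret(X)=0$. Suppose not, and complete the evaluation map to a triangle
\[X^\vee\otimes X\longrightarrow\unit\xrightarrow{\ f\ }Y\longrightarrow X^\vee\otimes X[1].\]
The evaluation map of a non-zero graded vector space is surjective, so $\Ret(f)$ induces zero on cohomology modules. Now $\Ret(f)$ lifts to the canonical truncation of $\Ret(Y)$ in degrees $\leq0$. Being zero on cohomology, it lifts further to the truncation $W$ in degrees $\leq-1$.

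It follows that $\Ret(f^{\otimes m}\otimes\cone(\rho))$ factors through a morphism $C\to W^{\otimes m}\otimes C$, where $C=\Ret\cone(\rho)$. The complex $W^{\otimes m}\otimes C^\vee$ has cohomology in degrees $\leq1-m$. By Corollary~\ref{cor:vanishing}(2), the morphism is zero for $m=c+2$. By Lemma~\ref{lem:bott}, $f^{\otimes m}\otimes\cone(\rho)$ is then killed by a power of $\beta$, so it vanishes in $\cK/\cP$. But $\cone(f)\in\cP$ and $\cone(\rho)\notin\cP$, so Lemma~\ref{lem:nil} gives the contradiction $\unit\in\cP$.
\end{proof}

\subsection{The real points}
Let $\p$ be a homogeneous prime not containing $\rho$. Then $p=2$, and $\p$ is $\p_\alpha$ or $\p_\alpha+(\tau)$ for some ordering $\alpha$. Consider the homological functor
\[h(X)\coloneqq\HH^{*,*}(X)\otimes_RR_\p.\]

\begin{lemma}\label{lem:h}
The $R_\p$-module $h(X)$ is finitely generated for every $X$. The kernel of $h$ is a tt-ideal, equal to $\cI(\p)$.
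\end{lemma}
\begin{proof}
Let $E/k$ be finite separable. By Lemma~\ref{lem:primes}(2), $h(M(E))$ is the module of $R_\p$-valued functions on the fibre of $\Sper(E)\to\Sper(k)$ over $\alpha$. By Artin--Schreier theory \cite[Chapter VIII]{Lam05}, this fibre is the finite set $\Hom_k(E,k_\alpha)=\Sper(E\otimes_kk_\alpha)$. Since $R_\p$ is Noetherian, finite generation follows for all $X$. The same description shows that the base change map
\[h(X)\longrightarrow\HH^{*,*}(X_{k_\alpha})\otimes_RR_\p\]
is bijective on generators, and hence for all $X$.

Over $k_\alpha$, the motive $M(E)$ becomes a sum of copies of $\unit$ and $M(\overline k)$, and $\rho\otimes M(\overline k)=0$ because $\HM^{1,1}(\overline k;\F_2)=0$. So $h(X\otimes M(E))$ is a sum of copies of $h(X)$, and $\ker(h)$ is a tt-ideal. Clearly it contains $\cI(\p)$. Conversely, if $h(X)=0$ then $h(X^\vee\otimes X)=0$, so some homogeneous $s\notin\p$ kills $\mathrm{id}_X$.
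\end{proof}

\begin{prop}\label{prop:real}
The fibre of $\varrho^h$ over $\p$ is the single point $\cI(\p)$.
\end{prop}
\begin{proof}
We first show that, for every $X\notin\cI(\p)$,
\begin{equation}\label{eq:cone}
\cone(s)\in\langle X,\cI(\p)\rangle\qquad\text{for some homogeneous }s\in\p.
\end{equation}
The ring $R_\p$ is a graded principal ideal domain. So $h(X)$ is a non-empty finite direct sum of cyclic modules $R_\p x$, with $x\in\HH^{*,*}(X)$ homogeneous. Each of them is either free or, only if $\tau\in\p$, isomorphic to a shift of $R_\p/(\tau^m)$ with $m\geq1$. In the second case we multiply $x$ by a homogeneous element outside $\p$ to arrange that $\tau^mx=0$ in $\HH^{*,*}(X)$. Then $x$ extends over a twisted shift of $\cone(\tau^m)$, on which $h$ takes the value $R_\p/(\tau^m)$.

Summing these maps gives a morphism $T\to X$ that $h$ sends to an isomorphism, where $T$ is a non-empty sum of twisted shifts of $\unit$ and of such $\cone(\tau^m)$. Its cone lies in $\cI(\p)$, so $T\in\langle X,\cI(\p)\rangle$. This proves \eqref{eq:cone}, with $s=0$ or $s=\tau^m$.

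A prime over $\p$ contains $\cI(\p)$ by \eqref{eq:easy}, and contains no $\cone(s)$ with $s\in\p$. By \eqref{eq:cone}, it must equal $\cI(\p)$.

Conversely, suppose that $X\otimes Y\in\cI(\p)$ and $X\notin\cI(\p)$. By \eqref{eq:cone}, $\cone(s)\otimes Y\in\cI(\p)$ for some $s\in\p$. Then $s$ acts bijectively on $h(Y)$, so $h(Y)=0$ by the graded Nakayama lemma. As $h(\unit)\neq0$, the ideal $\cI(\p)$ is prime. It lies over $\p$ because $h(\cone(s))=0$ if and only if $s$ is a unit in $R_\p$.
\end{proof}

\subsection{The topology}
\begin{proof}[Proof of Theorem~\ref{thm:pieces}(2)]
By Lemma~\ref{lem:primes} and Propositions~\ref{prop:etale} and~\ref{prop:real}, the map is a continuous bijection with inverse $\cI$. The inverse is continuous: the condition $X\notin\cI(\p)$ says that $\p$ contains every homogeneous $s$ with $s\otimes X=0$, and this is a closed condition on $\p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
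Here $\Spc(\cA)=\{\langle0\rangle\}$, so $V=\{\langle0\rangle\}$ by Theorem~\ref{thm:pieces}(1). The homogeneous elements outside $\n$ are units, so $\cI(\n)=\langle0\rangle$. Together with Theorem~\ref{thm:pieces}(2), this shows that $\cI$ is inverse to $\varrho^h$ on all of $\Spec^h(R)$. It is continuous by the argument just given.
\end{proof}

\section{The spectrum of Artin--Tate motives}
From now on $\cK=\DATM(k;\F_p)$ and $\cA=\DAM(k;\F_p)$. Theorem~\ref{thm:pieces} describes the pieces $U$ and $V$. To prove Theorem B we first explain how they are attached, and then identify the points named in the statement.

\subsection{The topology}
\begin{prop}\label{prop:glue}
\leavevmode
\begin{enumerate}
\item For $\cP\in U$, the homeomorphism $\pi\colon V\to\Spc(\cA)$ takes $\overline{\{\cP\}}\cap V$ onto $\overline{\{\pi(\cP)\}}$.
\item A subset $Z\subseteq\Spc(\cK)$ is closed if and only if it is specialisation closed, $Z\cap U$ is closed in $U$, and $Z\cap V$ is closed in $V$.
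\end{enumerate}
\end{prop}
\begin{proof}
(1) The points of $V$ are the $\langle\cQ\rangle$ with $\cQ\in\Spc(\cA)$, and $\langle\cQ\rangle\subseteq\cP$ if and only if $\cQ\subseteq\pi(\cP)$.

(2) The conditions are clearly necessary. Since $U$ is a quasi-compact open, they make $Z\cap U$ and $Z\cap V$ closed in the constructible topology of $\Spc(\cK)$. In a spectral space, a subset that is closed in the constructible topology and under specialisation is closed \cite[Tag 0903]{Stacks}.
\end{proof}

\subsection{The specialisations}\label{ss:special}
For an extension $F/k$, put $\widetilde F=F(t_1,t_2,\dots)$. The isotropic point $a_F$ of \cite[Theorem 1.3]{Vis24}, restricted to $\cK$, is the prime
\[a_F=\ker\bigl(\cK(k)\longrightarrow\cK(\widetilde F)\xrightarrow{\ \psi\ }\DM(\widetilde F/\widetilde F;\F_p)\bigr).\]
We need two properties of the isotropic category on the right \cite{Vis22}.
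\begin{enumerate}
\item[(I1)] It is a non-zero tt-category, and the tt-functor $\psi$ kills $M(L)$ for every finite separable $L/\widetilde F$ of degree divisible by $p$.
\item[(I2)] If $p=2$ and $\operatorname{char}(F)=0$, the bigraded endomorphism ring of its unit is an exterior algebra over $\F_2$ \cite[Theorem 3.7]{Vis22}. In particular, there is no isomorphism $\unit\simeq\unit(n)[i]$ in it with $(i,n)\neq(0,0)$.
\end{enumerate}

For $p=2$ and $k$ formally real, let $M=M(k(\sqrt{-1}))$. Let $S\in\cA$ be the complex $\unit\to M\to\unit$ formed by the structure map and its dual. If $k$ is real closed, the primes of $\cA$ are
\begin{equation}\label{eq:three}
\langle M\rangle,\qquad\langle S\rangle,\qquad\langle M,S\rangle,
\end{equation}
the last being the generic point \cite[Theorem 12.3]{BG22}. In particular, $M\otimes S=0$ in that case.

\begin{lemma}\label{lem:names}
We have $a_{\overline k}\in V$ and $\pi(\cP_\et)=\pi(a_{\overline k})$. If $p=2$ and $\alpha\in\Sper(k)$, then $a_{k_\alpha}\in V$, $\pi(\cP^\alpha)=\pi(a_{k_\alpha})$ and $\pi(\cP^\alpha_\et)=b_\alpha$.
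\end{lemma}
\begin{proof}
The maps on spectra induced by base change commute with $\pi$ and $\varrho^h$, and they preserve $V$. So we may assume that $k=\overline k$ for the first statement and that $k=k_\alpha$ for the second.

Let $k=\overline k$ and $L=\widetilde k(t_1^{1/p})$. The field $\widetilde k$ has no orderings, so the only prime of $\cK(\widetilde k)$ containing $\cone(\beta)$ is $\ker(\Ret)$. This prime does not contain $M(L)$. Hence $\cone(\beta)$ and $M(L)$ generate the unit ideal, and (I1) gives $\psi(\cone(\beta))\neq0$. So $a_k\neq\cP_\et$, that is, $a_k\in V$. The equality $\pi(\cP_\et)=\pi(a_k)$ holds because $\Spc(\cA)$ is a point.

Let $k=k_\alpha$. By (I2), neither $\cone(\tau)$ nor $\cone(\rho)$ lies in $a_k$, so $a_k\in V$. The object $M$ lies in $a_k$ by (I1), and in $\cP^\alpha$ and $\cP^\alpha_\et$ because $\rho\otimes M=0$. By \eqref{eq:three}, it remains to decide which of these three primes contain $S$.

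The complex $\Ret(S)$ is exact, so a power of $\tau$ kills $S$, and $S\in\cI(\p_\alpha)=\cP^\alpha_\et$. Hence $\pi(\cP^\alpha_\et)=b_\alpha$. Next, if a prime contains both $M$ and $S$, then $\unit\simeq\unit[1]$ in the quotient by that prime. This is impossible for $a_k$ by (I2). It is impossible for $\cP^\alpha$ because the functor $h$ attached to $\p_\alpha+(\tau)$ factors through $\cK/\cP^\alpha$, and $h(\unit)=\F_2[\rho^{\pm1},\tau]$ vanishes in bidegree $(1,0)$ but not in bidegree $(0,0)$. Hence $\pi(\cP^\alpha)=\langle M\rangle=\pi(a_k)$.
\end{proof}

The last lemma is a special case of \cite[Proposition 10.8]{Gal25}. We give a direct proof.

\begin{lemma}\label{lem:closedpoints}
The points $\pi(a_{\overline k})$ and, for $p=2$, $\pi(a_{k_\alpha})$ are closed in $\Spc(\cA)$.
\end{lemma}
\begin{proof}
Call the point $\cQ$. In the first case let $F$ be the separable closure of $k$ and $Y=\unit$. In the second let $F=k_\alpha$ and $Y=S$. By the preceding proof, $\cQ$ is the preimage of the prime $\langle0\rangle$, respectively $\langle M\rangle$, of $\cA(F)$. In both cases this prime is annihilated by $Y_F$ and does not contain $Y_F$.

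Let $X\in\cQ$, so that $(X\otimes Y)_F=0$. By (M2), $(X\otimes Y)_E=0$ for some finite subextension $E/k$ of $F$. By (M1),
\[X\otimes(Y\otimes M(E))=0.\]
Since $\unit$ is a summand of $M(E)_F$, we have $Y\otimes M(E)\notin\cQ$. Hence every prime contained in $\cQ$ contains $X$. So $\cQ$ is a minimal prime, that is, a closed point.
\end{proof}

\begin{proof}[Proof of Theorem B]
The description of $V$ is Theorem~\ref{thm:pieces}(1). Restriction to Tate motives commutes with $\varrho^h$, so the description of $U$ follows from Theorem~\ref{thm:pieces}(2) and Theorem A. The specialisations from $U$ to $V$ are given by Proposition~\ref{prop:glue}(1) and Lemmas~\ref{lem:names} and~\ref{lem:closedpoints}. The closed subsets are given by Proposition~\ref{prop:glue}(2).
\end{proof}

\end{document}
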